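\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathit{Branch}}
\newcommand{\git}{/\!/}
\newcommand{\defn}[1]{{\bf #1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Branchvarieties of GIT quotient stacks}
\author{Claude}
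\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Knutson proved that the reduced schemes finite over a projective
scheme, with given Hilbert polynomial and degree sequence, form a proper Artin
stack with finite stabilizer. We extend this to the targets $[Y^{ss}/G]$ and
$[Y/G]$, where $G$ is a reductive group acting linearly on a projective scheme
$Y$ over a Noetherian base. There is no restriction on the characteristic or on
the stabilizers. In particular we construct the multigraded Branch for all
gradings and all Hilbert functions, a problem they left open.

After a smooth base change, each of the new moduli stacks is a union of connected
components of the stack of branchvarieties of a projective scheme. Examples show
that one cannot drop reductivity, projectivity, or the existence of a global
quotient presentation.
\end{abstract}

\maketitle
\tableofcontents
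\setcounter{section}{-1}

\section{Introduction}

Let $\bG_m$ act on the plane so that the coordinates $x,y$ have degrees $1,-2$.
As $t\to0$, the orbit $\{x^2y=t\}$ tends in the multigraded Hilbert scheme to the
union of the $x$-axis and the doubled $y$-axis. Now put $t=s^2$ and $z=xy/s$.
The family becomes $\{xz=s\}$, with the finite equivariant map $y=z^2$ to the
plane. Its limit $\{xz=0\}$ is reduced, has the same Hilbert function as the
orbits, and covers the $y$-axis twice.

Alexeev and Knutson \cite{AK} call a reduced scheme with a finite morphism to $Y$
a \emph{branchvariety} of $Y$. Their main theorem says that for a projective
scheme $Y$, the branchvarieties with given Hilbert polynomial $h$, and given
degrees $b=(b_i)$ of the $i$-dimensional parts, form a proper Artin stack with
finite stabilizer. The example suggests two questions.
\begin{enumerate}
\item Is there such a theorem for every multigrading, and more generally for every
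reductive group? It would give branch-analogues of the multigraded and invariant
Hilbert schemes of \cite{HS,AB05}.
\item If so, how are the new moduli spaces related to those of \cite{AK}?
\end{enumerate}
The multigraded problem is left open in \cite[\S10.1]{AK}. The difficulty noted
there is that boundedness is proved with generic hyperplane sections, and these
are not invariant. Two situations were understood.
\begin{enumerate}
\item In the \emph{multiplicity-free} case one has the moduli of stable toric and
spherical varieties \cite{A02,AB06}.
\item For targets with \emph{finite stabilizers}, algebraicity was studied by
Lieblich \cite{Lie} and Starr \cite{Starr}. Lieblich proved that the connected
components are proper when the target is a proper Deligne--Mumford stack that
has a flat cover by a projective scheme, or is a tame quotient stack with
projective coarse space.
\end{enumerate}
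For stacks with good moduli spaces, the algebraicity of the stack of coherent
sheaves is also known \cite{AHR}, but this gives no boundedness.

We answer both questions, with arbitrary multiplicities and stabilizers and in
arbitrary characteristic. Fix a Noetherian base $C$. Since algebraicity and
properness are local on the base, we take $C$ affine. By a \defn{reductive group}
we mean a flat closed subgroup scheme $G\subset\GL_N$ over $C$ such that $\GL_N/G$
is affine. This includes split reductive groups, diagonalizable groups, finite
flat group schemes, and all reductive groups over a field, connected or not
\cite[\S9]{Alp}.

\begin{definition}\label{def:git}
A \defn{GIT stack} is a quotient $\cY=[W/G]$ by a reductive group, for which there
are $G$-morphisms $W\to W_0\xrightarrow{\pi_0}\bP^n_C$, with trivial action on
$\bP^n_C$, such that
\begin{enumerate}
\item $\pi_0$ is affine and of finite type, and $(\pi_{0*}\cO_{W_0})^G$ is coherent;
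\item $W\to W_0$ is proper, and has a $G$-linearized relatively ample invertible
sheaf $L_W$.
\end{enumerate}
\end{definition}

If $G$ acts linearly on a projective scheme $Y$, then $[Y^{ss}/G]$ is a GIT stack,
with $W=W_0=Y^{ss}$. So is $[Y/G]$, with $W_0=C$. So is every proper stack
$[W/\GL_N]$ with projective coarse space, tame or wild, because $W$ is affine over
the coarse space.

\begin{definition}
A \defn{family of branchvarieties} of $\cY$ over a $C$-scheme $S$ is a finite
representable morphism $\mc X\to\cY_S$ such that $\mc X\to S$ is flat with
geometrically reduced fibers. These families and their isomorphisms form a stack
$\cB_\cY$.
\end{definition}

Thus $\mc X=[X/G]$ for a $G$-scheme $X$ with a finite equivariant morphism to
$W_S$. If $G$ is smooth, the condition on the fibers says that those of $X$ are
geometrically reduced. If $G$ is diagonalizable, it says that the geometric fibers
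of $X$ have no nonzero homogeneous nilpotents.

\begin{theorem}\label{thm:main}
Let $\cY$ be a GIT stack over $C$.
\begin{enumerate}
\item There are an open subscheme $T$ of an affine space over $C$, surjecting onto
$C$, a closed subscheme $Z\subset\bP^\ell_T$, and a flat surjection
$q:Z\to\cY_T$, such that pullback by $q$ is an open and closed immersion
$$\cB_\cY\times_CT\longrightarrow\cB_{Z/T}.$$
\item Fix such a $q$. The Hilbert polynomial $h$ and degree sequence $b$ of the
pullback of a branchvariety to $Z_t$ do not depend on $t$. For all $h$ and $b$,
the corresponding open and closed substack $\cB^b_{h,\cY}$ of $\cB_\cY$ is an Artin
stack, proper over $C$, with finite diagonal. Its coarse moduli space exists and is
a proper algebraic space.
\end{enumerate}
In particular, every connected component of $\cB_\cY$ is proper.
\end{theorem}

If $\cY$ is a projective scheme, one can take $T=C$ and $q=\mathrm{id}$, and (2) is
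\cite[Theorem 0.4]{AK}. Over an infinite field $T$ has a rational point, so no base
change is needed in (1).

For linearly reductive groups there are invariants that do not refer to $q$. Assume
one of the following.
\begin{itemize}
\item[(a)] $G$ is diagonalizable, and $C$ is arbitrary.
\item[(b)] $G$ is reductive, and $C$ is the spectrum of an algebraically closed field
of characteristic $0$.
\end{itemize}
Let $W=\Spec B$ be an affine $G$-scheme of finite type. In case (a), $B$ is simply an
algebra graded by a finitely generated abelian group. The grading need not be
positive, and the group may have torsion.

Write $M=\bigoplus_\lambda M_\lambda\otimes V_\lambda$ for the isotypic decomposition
of a $G$-module, with $M_0=M^G$. Let $k$ be a field over $C$, and $M$ a finitely
generated equivariant $B\otimes k$-module with finite multiplicities. Its
\defn{Hilbert function} is $H_M(\lambda)=\dim_kM_\lambda$. Let $\mc H_{<i}$ be the
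group of functions generated by all such $H_M$ with $M$ of Krull dimension $<i$.
For a branchvariety $X$ with finite multiplicities, let $X^{\dim i}$ be the union of
its $i$-dimensional components, with the scheme structure that makes
$[X^{\dim i}/G]$ reduced. The \defn{multidegree sequence} of $X$ is
$$\beta_i(X)=H_{X^{\dim i}}\bmod\mc H_{<i}.$$
Let $\cB^\beta_{H}(W,G)$ be the stack of families $X=\Spec R$ of branchvarieties of
$[W/G]$ such that each $R_\lambda$ is locally free of rank $H(\lambda)<\infty$, and
the fibers have multidegree sequence $\beta$.

\begin{theorem}\label{thm:multi}
In cases {\rm(a)} and {\rm(b)}, $\cB^\beta_H(W,G)$ is a separated Artin stack of
finite type with finite diagonal. Taking invariants defines a proper morphism
$$\cB^\beta_H(W,G)\longrightarrow[(W\git G)^m/S_m],\qquad m=H(0).$$
If $W\git G$ is finite over $C$, for instance for a positive grading, then the stack
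and its coarse moduli space are proper over $C$.
\end{theorem}

The proofs avoid equivariant hyperplane sections by replacing the target. In
Section \ref{sec:descent} we study covers along which descent of a flat family of
sheaves is an open condition on the base. The main point is that certain
\emph{nonproper} covers have this property, provided that their source is proper.
In Section \ref{sec:dvr} we show that for branchvarieties the condition is also
closed. In Section \ref{sec:covers} we construct such a cover of any GIT stack by a
projective scheme. Theorem \ref{thm:main} is then deduced from the theorem of
\cite{AK} in Section \ref{sec:moduli}, and Theorem \ref{thm:multi} is proved in
Section \ref{sec:multi}.

One might expect the components of $\cB_\cY$ to be proper for every stack $\cY$ with
a projective good moduli space. In Section \ref{sec:examples} we show that this is
false, even when $\cY$ is Zariski locally a quotient by $\bG_m$. We also show that
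the other hypotheses of Definition \ref{def:git}, projectivity and reductivity,
cannot be dropped.

\begin{remark}
Several ingredients of the construction have earlier sources. Multiplying by a flag
variety with a generic linearization, to remove strictly semistable points, goes
back to Seshadri \cite{Ses72}; see \cite{Zha} for a recent use of a similar device.
Our stack $\mc U$ is a variant of the algebraic and nonabelian cuts of \cite{EG,MT}.
Spaces of matrices are used as in Totaro's approximations to $BG$ \cite{Tot}, and
the slicing follows Kresch and Vistoli \cite{KV}, except that we stop at positive
relative dimension. Lemma \ref{lem:lines} adapts the classical proof that a bundle
on $\bP^r$ which is trivial on the lines through a point is trivial \cite{OSS}.
\end{remark}

\begin{remark}
Test schemes $S$ are Noetherian. Finitely presented families over arbitrary schemes
reduce to this case by the usual limit arguments. Target stacks are of finite type
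over the base and have affine diagonal.
\end{remark}

\section{Descent of sheaves}\label{sec:descent}

In this section and the next, $\cY$ need not be a GIT stack. Given $q:\cV\to\cY$, we
say that a coherent sheaf on $\cV$ \defn{descends} if it is isomorphic to $q^*E$ for
some coherent $E$.

\begin{definition}
A representable morphism $q:\cV\to\cY$ over $C$ is a \defn{tight cover} if the
following hold.
\begin{itemize}
\item[(T1)] It is flat and surjective, with geometrically reduced fibers.
\item[(T2)] After any Noetherian base change $\cY'\to\cY$, the map $E\to q_*q^*E$ is
an isomorphism for all coherent $E$.
\item[(T3)] If $F$ is an $S$-flat coherent sheaf on $\cV_S$ and its fiber $F_s$ at a
point $s\in S$ descends, then $F$ descends over an open neighborhood of $s$.
\end{itemize}
\end{definition}

Assume (T1) and (T2). Then $q^*$ is fully faithful, and $F$ descends if and only if
$q^*q_*F\to F$ is an isomorphism. Consequently:
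\begin{equation}\label{eq:local}
\text{descent can be checked after a faithfully flat base change of $\cY$.}
\end{equation}
Also, $E$ is $S$-flat whenever $q^*E$ is. It follows that a composition of tight
covers is tight. Tightness is clearly preserved by changing the base $C$.

\begin{lemma}\label{lem:proper}
Let $q:\cV\to\cY$ be flat, projective and surjective, with geometric fibers that are
reduced, connected, and satisfy $H^1(\cO)=0$. Then {\rm(T1)} and {\rm(T2)} hold. If
$F$ and $s$ are as in {\rm(T3)}, then $F$ descends over an open substack of $\cY_S$
containing $\cY_s$. In particular, $q$ is tight if $\cY\to C$ is universally closed.
\end{lemma}

\begin{proof}
Over an affine base $\Spec B$, cohomology and base change gives
$$H^0(q^*E)=E,\qquad H^1(q^*E)=0$$
for every finite $B$-module $E$. This proves (T2). By the five lemma applied to
$q^*q_*\to\mathrm{id}$, it also shows that an extension of two sheaves that descend
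again descends.

The supports of the kernel and cokernel of $q^*q_*F\to F$ have closed image in
$\cY_S$, and we must show that this image misses $\cY_s$. So we may replace $\cY_S$
by $\Spec B$, where $B$ is the complete local ring of a smooth atlas at a point over
$s$. Let $\mathfrak m$ be the maximal ideal of $\cO_{S,s}$. By flatness,
$$\mathfrak m^jF/\mathfrak m^{j+1}F=F_s\otimes_{k(s)}\mathfrak m^j/\mathfrak m^{j+1},$$
and this sheaf descends. Hence $F/\mathfrak m^{j}F=q^*E_j$ for all $j$. By full
faithfulness $E_{j+1}/\mathfrak m^jE_{j+1}=E_j$. Therefore $E=\varprojlim E_j$ is a
finite $B$-module with $E/\mathfrak m^jE=E_j$. The sheaves $F$ and $q^*E$ have
isomorphic $\mathfrak m$-adic completions, so they are isomorphic by
\cite[III, 5.1.4]{EGA}.
\end{proof}

We will use the following form of Hartogs' theorem. Let $p:V\to V'$ be a smooth
morphism of Noetherian schemes, and $j:V^\circ\to V$ an open immersion whose
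complement has codimension $\ge2$ in every fiber. For any coherent $E$ on $V'$, the
sheaf $p^*E$ has depth $\ge2$ along the complement, so
\begin{equation}\label{eq:hartogs}
p^*E=j_*j^*p^*E
\end{equation}
by \cite[IV, 6.3.1 and 5.10.5]{EGA}. The same holds for stacks, by passing to an atlas.

\begin{lemma}\label{lem:lines}
Let $\mc P\to\cY$ be a projective bundle with fiber $\bP^r$, $r\ge3$. Let
$\cV\subset\mc P$ be an open substack whose complement $D$ has codimension $\ge3$ in
every fiber. If $\cV\to C$ is universally closed, then $\cV\to\cY$ is a tight cover.
\end{lemma}

\begin{proof}
Condition (T1) is clear, and (T2) follows from \eqref{eq:hartogs}. Let $F$ and $s$ be
as in (T3).

Let $\mc G$ be the stack of lines in the fibers of $\mc P\to\cY$ that miss $D$. It is
open in a Grassmann bundle over $\cY$. Let $\mc L\to\mc G$ be the universal line.
The evaluation map $\mc L\to\cV$ is smooth, so the pullback of $F$ to $\mc L_S$ is
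$S$-flat. Its fiber at $s$ descends to $\mc G_s$. By Lemma \ref{lem:proper}, it
descends over an open substack $\mc G^\circ\subset\mc G_S$ containing $\mc G_s$.

Put $\mc R=\cV_S\times_{\cY_S}\cV_S$, with projections $p_1,p_2$. Let
$\mc R^\circ\subset\mc R$ be the open substack of pairs of distinct points that span
a line belonging to $\mc G^\circ$. The two projections $\mc R^\circ\to\cV_S$ lift to
$\mc L_S$, and the lifts induce the same map to $\mc G^\circ$. Hence
\begin{equation}\label{eq:iso}
p_1^*F\cong p_2^*F\quad\text{on }\mc R^\circ.
\end{equation}

Let $D'$ be the complement of $\mc R^\circ$ in $\cV_S\times_{\cY_S}\mc P_S$. It is
proper over $\cV_S$. Its fiber over a geometric point $v$ of $\cV_s$ is the cone with
vertex $v$ over a fiber of $D$, so it has dimension $\le r-2$. By semicontinuity, the
points of $\cV_S$ over which $D'$ has larger dimension form a closed set disjoint
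from $\cV_s$. Since $\cV_S\to S$ is closed, we can shrink $S$ around $s$ to make this
set empty.

Now $\mc R\setminus\mc R^\circ$ has codimension $\ge2$ in every fiber of $p_1$, and
by symmetry in every fiber of $p_2$. So \eqref{eq:hartogs} applies to both sides of
\eqref{eq:iso}, and the isomorphism extends to $\mc R$. This says that $F$ descends
after the base change $\cV_S\to\cY_S$. By \eqref{eq:local}, $F$ descends.
\end{proof}

\section{One-parameter families}\label{sec:dvr}

We regard a family of branchvarieties as a coherent sheaf of algebras. The next lemma
is the separatedness argument of \cite[Lemma 2.1]{AK}. It was used to extend descent
data along \'etale covers in \cite{Lie}.

\begin{lemma}\label{lem:sep}
Let $S$ be the spectrum of a DVR. An isomorphism between the generic fibers of two
families of branchvarieties over $S$ extends uniquely over $S$.
\end{lemma}

\begin{proof}
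By uniqueness we may work on an affine chart $\Spec B$ of the target. Let $R$ be one
of the two finite $B$-algebras, and $t$ a uniformizer. If $x\in R$ and $x/t^j$ is
integral over $R$ with $j>0$, then a power of $x$ lies in $tR$. Since $R/tR$ is
reduced, $x\in tR$. Repeating this shows that $R$ is the integral closure of $B$ in
$R[1/t]$.
\end{proof}

\begin{proposition}\label{prop:clopen}
If $q:\cV\to\cY$ is a tight cover, then $q^*:\cB_\cY\to\cB_\cV$ is an open and closed
immersion.
\end{proposition}

\begin{proof}
By (T1), a coherent algebra on $\cY_S$ is a family of branchvarieties if and only if
its pullback is. The functor $q^*$ is fully faithful and commutes with tensor
products. So algebra structures on $q^*E$ correspond bijectively to those on $E$, and
likewise for algebra homomorphisms. Thus $\cB_\cY$ is the full substack of $\cB_\cV$
consisting of the algebras whose underlying sheaf descends.

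Let $\mc A$ be a family of branchvarieties of $\cV$ over $S$, and let $S^\circ$ be the
set of $s$ for which $\mc A_s$ descends. By (T3) and \eqref{eq:local}, $S^\circ$ is
open, and $\mc A_{S'}$ descends exactly when $S'\to S$ factors through $S^\circ$. So
$q^*$ is an open immersion.

It remains to show that $S^\circ$ is stable under specialization. We may assume that
$S$ is the spectrum of a DVR whose generic point is in $S^\circ$. By (T1),
$p_1^*\mc A$ and $p_2^*\mc A$ are families of branchvarieties of $\cV\times_\cY\cV$.
Their generic fibers are isomorphic, so they are isomorphic by Lemma \ref{lem:sep}.
By \eqref{eq:local}, $\mc A$ descends.
\end{proof}

\section{Projective covers}\label{sec:covers}

\begin{theorem}\label{thm:cover}
Let $\cY$ be a GIT stack. There are an open subscheme $T$ of an affine space over $C$,
surjecting onto $C$, a closed subscheme $Z\subset\bP^\ell_T$, and a tight cover
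$q:Z\to\cY_T$ over $T$. All fibers of $q$ have the same pure dimension.
\end{theorem}

The proof occupies this section. We first reduce to $G=\SL_N$ with $N\ge2$. Embed
$G\subset\GL_{N-1}\subset\SL_N$ so that $\SL_N/G$ is affine. Replacing $W$ and $W_0$
by $\SL_N\times^GW$ and $\SL_N\times^GW_0$ does not change the quotient stacks or the
invariants, and preserves the conditions of Definition \ref{def:git}.

We use the following results of invariant theory over a base; see \cite{Ses77} and,
in this generality, \cite[Theorems 5.3.1, 6.3.3, 8.3.2 and \S9]{Alp}.
\begin{itemize}
\item[(I1)] Let $V$ be an affine $G$-scheme of finite type over $C$. Then $V\git G$
is of finite type, and the invariants of a coherent equivariant sheaf are coherent
on $V\git G$.
\item[(I2)] If moreover all stabilizers are finite, then $[V/G]\to V\git G$ is proper
and is a coarse moduli space.
\end{itemize}

\subsection{Making the stabilizers finite}

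Let $\Fl$ be the flag scheme of $G$, and $L_\chi$ the ample linearized sheaf on it
given by a strictly dominant weight $\chi$. Let $\bP_1$ be the projective space of
$N\times(N+2)$ matrices, with $G$ acting by left multiplication. For $a>0$ put
$$W^+=W\times\Fl\times\bP_1,\qquad L=L_W\boxtimes L_\chi\boxtimes\cO(a).$$
Let $\pi:W^+\to\bP^n_C$ be the projection, and $\mc S=\bigoplus_{j\ge0}\pi_*L^j$.
This algebra is finitely generated, and $\mc S_0$ is finite over
$\pi_{0*}\cO_{W_0}$. By (I1), $\bar U=\Proj\mc S^G$ is projective over $C$.

Let $U\subset W^+$ be the semistable locus. It is the union of the nonvanishing loci
of invariant sections of positive powers of $L$, defined over the standard affine
charts of $\bP^n_C$. The quotient map $U\to\bar U$ is affine.

\begin{proposition}\label{prop:cut}
For a suitable $\chi$ and all $a\gg0$:
\begin{enumerate}
\item all geometric points of $U$ have finite stabilizer;
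\item $U$ contains every point of $W^+$ whose matrix has rank $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathbb T\subset G$ be the diagonal torus. Cover $W^+$ by finitely many
$\mathbb T$-stable affine open sets, and generate each coordinate ring by finitely
many weight vectors. The stabilizer in $\mathbb T$ of a geometric point is the common
kernel of the weights of those generators that do not vanish there. So there is a
finite set $\Lambda$ of nontrivial cocharacters, independent of $\chi$ and $a$, such
that a point with infinite stabilizer in $\mathbb T$ is fixed by some
$\lambda\in\Lambda$.

If $\lambda\in\Lambda$ fixes a point, its weight on the fiber of $L$ is, up to sign,
$$\alpha+\langle\chi,w\lambda\rangle+a\alpha'.$$
Here $w\in S_N$, and $\alpha,\alpha'$ are the contributions of $L_W$ and $\cO(1)$.
They are locally constant on the fixed locus, so they range over finite sets. Choose
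$\chi$ so that none of the finitely many numbers
$\alpha+\langle\chi,w\lambda\rangle$ is zero. For $a\gg0$ all the displayed weights
are then nonzero. An invariant section must vanish at such a fixed point. Hence no
point of $U$ is fixed by a member of $\Lambda$. By conjugation, no point of $U$ is
fixed by a nontrivial one-parameter subgroup of $G$.

Let $x$ be a geometric point of $U$, lying in an invariant affine open set. The
closure of $Gx$ in that set contains a closed orbit $Gy$. Since $Gy$ is affine, the
reduced identity component of the stabilizer of $y$ is reductive \cite{Ric}. It
contains no $\bG_m$, so it is trivial. Thus $\dim Gy=\dim G$, which forces $Gx=Gy$.

(2) Fix a standard chart of $\bP^n_C$. Let $W'$ be its preimage in $W\times\Fl$, and
$L'=L_W\boxtimes L_\chi$. Some power $L'^e$ is generated on $W'$ by finitely many
sections $\sigma$ invariant under the center $\mu_N$: take $N$th powers of generating
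weight vectors.

Let $\delta$ be a maximal minor. It is an invariant section of $\cO(N)$ on $\bP_1$.
The corresponding square block defines an equivariant morphism
$\gamma:\{\delta\ne0\}\to\PGL_N=G/\mu_N$. The formula
$$\tilde\sigma(x,p)=(\gamma(p)\cdot\sigma)(x)$$
defines $G$-invariant sections of $L'^e$ on $W'\times\{\delta\ne0\}$ with no common
zero. For $a\gg0$, each $\tilde\sigma^N\delta^{ae}$ extends to a section of $L^{eN}$
on $W'\times\bP_1$. The extension is invariant because $\delta$ is a nonzerodivisor.
There are only finitely many charts, minors and sections, so one bound on $a$ works
for all of them.
\end{proof}

Fix such $\chi$ and $a$, and put
$$\mc U=[U/G],\qquad\mc F=[(W\times\Fl)/G].$$
By (I2), $\mc U$ is proper over $C$ with coarse space $\bar U$. The matrices of rank
$<N$ have codimension $3$ in $\bP_1$. So $\mc U\to\mc F$ is tight by Lemma
\ref{lem:lines}. The stack $\cY$ is universally closed over $C$, being the image of
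$\mc U$. So the flag bundle $\mc F\to\cY$ is tight by Lemma \ref{lem:proper}.

\subsection{Making the stabilizers trivial}

Let $d_U$ bound the dimensions of the fibers of $U\to C$, and let $g=N^2-1$. Put
$$\nu=d_U+g,\qquad m=N+d_U+\nu+1,\qquad r=m(N+1)-1,\qquad c=r-\nu.$$
Let $\bP_2\cong\bP^r$ be the projective space of $(N+1)\times m$ matrices, with $G$
acting on the first $N$ rows. The locus $\Delta$ of matrices of rank $\le N$ has
codimension $m-N$. Outside $\Delta$ the stabilizer group schemes are trivial. Put
$$\mc Q=[(U\times\bP_2)/G],\qquad\mc Q^\circ=[(U\times(\bP_2\setminus\Delta))/G].$$
Then $\mc Q$ is a projective bundle over $\mc U$, and $\mc Q^\circ$ is an algebraic
space.

The coarse space of $\mc Q$ is projective over $\bar U$. To see this, let
$U'\subset U$ be the preimage of an affine open subset of $\bar U$, and apply (I2)
to $U'\times\bA^{r+1}$. It shows that the zero section is cut out, as a set, by
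invariants. It is therefore cut out by their homogeneous components of positive
degree. So every point of $U'\times\bP_2$ is semistable for $\cO_{\bP_2}(1)$, and by
(I2) the coarse space is the relative $\Proj$ of the invariants.

The map to the coarse space is an open immersion on $\mc Q^\circ$. We thus obtain a
morphism $\phi:\mc Q\to\bP^\ell_C$ that restricts to an immersion on $\mc Q^\circ$,
with
\begin{equation}\label{eq:phi}
\phi^*\cO(1)=\cO_{\bP_2}(e_1)\otimes L^{e_2}\otimes\cO_{\bP^n}(e_3).
\end{equation}
Here the $e_i$ are positive, and $L^{e_2}$ comes from an invertible sheaf on $\bar U$.

Let $\bA$ be the affine space over $C$ of $c$-tuples of linear forms on $\bP^\ell$.
For a geometric point $t\in\bA(k)$, let $Z_t\subset\mc Q_k$ be their common zero
locus. Call $t$ \defn{good} if $Z_t\subset\mc Q^\circ_k$ and all geometric fibers of
$Z_t\to\mc U_k$ are reduced of dimension $\nu$.

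\begin{lemma}\label{lem:slice}
The good points form an open subscheme $T\subset\bA$ that surjects onto $C$.
\end{lemma}

\begin{proof}
The fibers of $Z_t\to\mc U_k$ are cut out in $\bP^r$ by $c$ equations of degree $e_1$.
They are nonempty, and their components have dimension $\ge\nu$. Since $\mc Q$ is
proper, the conditions that $Z_t\subset\mc Q^\circ_k$ and that all fibers have
dimension $\nu$ define an open set $T'\subset\bA$. Over $T'$ the universal zero locus
is a relative complete intersection, so it is flat over $\mc U_{T'}$. The locus in
$\mc U_{T'}$ where its fibers are geometrically reduced is open
\cite[IV, 12.2.4]{EGA}. Since $\mc U$ is proper, $T$ is open.

Now fix an algebraically closed field $k$ over $C$. We have
$$\dim(U_k\times\Delta)\le d_U+r-(m-N)=c-1.$$
So $Z_t\subset\mc Q^\circ_k$ for general $t$.

Let $x=(u,p)$ be a $k$-point of $U_k\times(\bP_2\setminus\Delta)$. This scheme is a
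$G$-torsor over $\mc Q^\circ_k$, which is immersed in $\bP^\ell_k$. Hence the
differential at $p$ of the map $\{u\}\times\bP_2\to\bP^\ell_k$ has rank
$\rho\ge r-g\ge c$. (The rank can be less than $r$ if the stabilizer of $u$ is
nonreduced.) Consider the tuples $t$ that vanish at $x$ and whose differentials along
$\{u\}\times\bP_2$ are linearly dependent there. They form a subset of $\bA_k$ of
codimension
$$c+(\rho-c+1)\ge r-g+1.$$
So for general $t$, the points $x$ at which this happens form a set of dimension at
most $(d_U+r)-(r-g+1)=\nu-1$.

Every component of every fiber of $Z_t\to\mc U_k$ therefore contains a point at which
the fiber is smooth of dimension $\nu$. The fibers are generically smooth complete
intersections, so they are reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $Z\subset\mc Q_T$ be the universal zero locus. It is proper over $T$ and lies in
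$\mc Q^\circ_T$, so $\phi$ embeds it as a closed subscheme of $\bP^\ell_T$. The
morphism $Z\to\mc U_T$ is flat and projective. Its fibers are reduced complete
intersections of dimension $\nu\ge2$, so they are connected and have $H^1(\cO)=0$.
It is tight by Lemma \ref{lem:proper}. We take $q$ to be the composition of tight
covers
$$Z\longrightarrow\mc U_T\longrightarrow\mc F_T\longrightarrow\cY_T.$$
Each of the three has constant pure relative dimension.
\end{proof}

\section{Construction of the moduli space}\label{sec:moduli}

We need the following from \cite[0.4, 1.3, 2.2, 2.5]{AK}. Over any Noetherian base
$T$, the Hilbert polynomial and the degree sequence are locally constant in families
of branchvarieties of $\bP^\ell_T$. Fixing both gives an Artin stack that is proper
over $T$ and has finite diagonal.

The same then holds for every closed subscheme $Z\subset\bP^\ell_T$, flat over $T$ or
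not. Indeed, a family $f:X\to\bP^\ell_S$ factors through $Z_S$ exactly when the map
$\mc I_Z\otimes\cO_S\to f_*\cO_X$ vanishes. This is a closed condition because
$f_*\cO_X$ is $S$-flat \cite[III, 7.7.8]{EGA}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:cover} and Proposition \ref{prop:clopen}.

By (1), $\cB_\cY\times_CT$ is an Artin stack. By descent of coherent algebras,
$\cB_\cY$ is a stack for the fppf topology. Since $T\to C$ is smooth and surjective,
$\cB_\cY$ is an Artin stack \cite[Tag 06DC]{SP}.

The function $(h,b)$ is locally constant on $\cB_\cY\times_CT$. The projection to
$\cB_\cY$ is open and has geometrically connected fibers. So $(h,b)$ comes from a
locally constant function on $\cB_\cY$.

The stack $\cB^b_{h,\cY}\times_CT$ is open and closed in $\cB^b_{h,Z/T}$, so it is
proper over $T$ with finite diagonal. Both properties descend along $T\to C$. The
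coarse moduli space exists and is proper by \cite{KM}.
\end{proof}

Part (1) also transfers other results about ordinary branchvarieties. Over an
algebraically closed field of characteristic $0$, Halpern-Leistner, Fernandez
Herrero, Jones and Ramkumar \cite{HFJR} proved that the equidimensional
branchvarieties of $\bP^\ell$ with given Hilbert polynomial have a projective coarse
moduli space. We use their theorem only here.

\begin{corollary}
Over an algebraically closed field of characteristic $0$, the equidimensional
branchvarieties of a GIT stack with given $h$ have a projective coarse moduli space.
\end{corollary}

\begin{proof}
Take $q$ as in Theorem \ref{thm:cover}, and a rational point $t$ of $T$. Pullback to
$Z_t$ preserves and detects equidimensionality. So our stack is a closed substack of
the one in \cite{HFJR}, and the induced map of coarse spaces is finite.
\end{proof}

\section{Multigraded Branch}\label{sec:multi}

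In this section $G$ satisfies (a) or (b) of the Introduction, so taking invariants is
exact and commutes with base change. Let $G$ act linearly on a projective scheme $Y$,
and let $\cY=[Y^{ss}/G]$, with $\pi_0:Y^{ss}\to Y\git G\subset\bP^n_C$. We use the
cover $q$ of Section \ref{sec:covers}, with $L_W$ trivial. In case (a) we choose the
embedding of $G$ in $\SL_N$ over $\mathbb Z$.

For a coherent sheaf $F$ on $\cY_k$, let $H_F(\lambda)\in\mathbb Q[d]$ be the Hilbert
polynomial of the coherent sheaf $(\pi_{0*}F)_\lambda$ on $\bP^n_k$. Define
$\mc H_{<i}$ and the multidegree sequence as in the Introduction, using these
polynomial-valued functions and measuring dimensions in $Y^{ss}$. For $G$ trivial and
$Y=\bP^n$, the invariants $(H,\beta)$ are the invariants $(h,b)$ of \cite{AK}.

The function $H_F$ is locally constant in flat families, since the sheaves
$(\pi_{0*}F)_\lambda$ are flat.

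\begin{lemma}\label{lem:beta}
Let $X$ be a family of branchvarieties over a DVR, with generic fiber $X_\eta$ and
special fiber $X_0$. Let $X'$ be the closure of $(X_\eta)^{\dim i}$. Then
$(X_0)^{\dim i}$ is a closed subscheme of $X'_0$, defined by an ideal whose support
has dimension $<i$. Hence the multidegree sequence is locally constant in families.
\end{lemma}

\begin{proof}
Passing to the smooth atlas $\SL_N\times^GX$ of $[X/G]$ shifts all dimensions by a
constant. So for the first assertion we may assume that $X$ has reduced fibers.

The scheme $X'_0$ has pure dimension $i$. Let $z$ be one of its generic points. The
ring $\cO_{X,z}$ has a minimal prime with one-dimensional quotient, so its depth is at
most $1$. Then $\cO_{X_0,z}$ is reduced of depth $0$, that is, a field. So
$\cO_{X,z}$ is a DVR, and $X'=X$ near $z$. Conversely, by flatness every generic point
of $X_0$ lies on $X'$ for some value of $i$. This proves the first assertion.

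Since $X'$ is flat, its two fibers have the same Hilbert function. So $\beta_i$ is
constant under specialization, and hence locally constant on a Noetherian base.
\end{proof}

\begin{lemma}\label{lem:numerical}
The invariants $(H,\beta)$ of a branchvariety of $\cY$ determine its invariants
$(h,b)$.
\end{lemma}

\begin{proof}
Let $k$ be algebraically closed and $t\in T(k)$. For a coherent sheaf $F$ on $\cY_k$,
let $h_F$ be the Hilbert polynomial of its pullback to $Z_t$. We write $F$ for all
its pullbacks. We claim that every integral linear relation among functions $H_F$
also holds among the polynomials $h_F$.

Put $P=\Fl\times\bP_1$. Fix an integer $i$ and a representation $V$ of $\SL_N$ that is
free of finite rank over $\mathbb Z$. The direct image of $F(i)\otimes V$ under
$\mc U_k\to\bar U_k$ is the sheaf associated with the finitely generated graded module
$$\bigoplus_{j\ge0}\big(\pi_{0*}F(i)\otimes V\otimes H^0(P,L^j)\big)^G.$$
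There are no higher direct images. Therefore
$\chi(\mc U_k,F(i)\otimes V\otimes L^{e_2j})$ is a polynomial in $j$. By Serre's
theorems for $\bar U\to\bP^n$, for $j\gg0$ it equals
$$\chi\Big(\bP^n_k,\big(\pi_{0*}F(i)\otimes V\otimes H^0(P,L^{e_2j})\big)^G\Big).$$
This is a finite linear combination of the numbers $H_F(\lambda)(i)$, with
coefficients independent of $F$ and $k$. So a relation among the $H_F$ holds among
these polynomials for $j\gg0$, and hence for all $j$.

Take $V=H^0(\bP_2,\cO(e_1d))$, $j=d$ and $i=e_3d$. By \eqref{eq:phi}, the relation
holds among the numbers $\chi(\mc Q_k,F\otimes\phi^*\cO(d))$ for all $d\ge0$. The
Koszul resolution of $\cO_{Z_t}$ remains exact after tensoring with $F$, because
$Z_t$ and $\mc Q_k$ are flat over $\cY_k$. Thus
$$h_F(d)=\sum_{j=0}^c(-1)^j\binom cj\chi\big(\mc Q_k,F\otimes\phi^*\cO(d-j)\big),$$
which proves the claim. In particular, $H$ determines $h$.

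Since $q$ is flat and surjective of constant pure relative dimension, passing from
$Y^{ss}_k$ to $Z_t$ adds a constant $\kappa$ to the dimension of every component of a
support. So $b_{i+\kappa}/(i+\kappa)!$ is the coefficient of $d^{i+\kappa}$ in
$h_{X^{\dim i}}$. This coefficient vanishes for sheaves of dimension $<i$. By the
claim, it depends only on $\beta_i$.
\end{proof}

\begin{theorem}
In cases {\rm(a)} and {\rm(b)}, the branchvarieties of $[Y^{ss}/G]$ with given $H$ and
$\beta$ form a proper Artin stack with finite diagonal.
\end{theorem}

\begin{proof}
By the two lemmas, they form an open and closed substack of some $\cB^b_{h,\cY}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Embed $W$ equivariantly in a representation $V$, and let $Y$ be its closure in
$\bP(V\oplus\cO_C)$. The new coordinate is invariant. So $W\subset Y^{ss}$, and $W$
is the preimage of the open subscheme $W\git G$ of $Y\git G$.

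If $X$ is a family of branchvarieties of $\cY=[Y^{ss}/G]$ over $S$, then $X\git G$ is
a family of branchvarieties of $Y\git G$. Let $\mc B\subset\cB_\cY$ be the open and
closed substack on which its Hilbert polynomial is the constant $m$. There $X\git G$
is finite \'etale of degree $m$ over $S$, so we get a morphism
$$\mc B\longrightarrow[(Y\git G)^m/S_m].$$
The target is separated. By Theorem \ref{thm:main}, this morphism is proper on each
$\mc B\cap\cB^b_{h,\cY}$. Let $\mc B'$ be the preimage of $[(W\git G)^m/S_m]$.

A family in $\mc B'$ is a finite $W_S$-scheme $\Spec R$ with $R_0$ locally free of
rank $m$. Each $R_\lambda$ is $S$-flat and finite over $R_0$, so it is locally free
of finite rank. Conversely, take a family of branchvarieties of $[W/G]$ with $R_0$
locally free of rank $m$. The image of $\Spec R_0$ is closed in $(Y\git G)_S$, so the
family is finite over $Y^{ss}_S$ and belongs to $\mc B'$.

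Thus $\cB^\beta_H(W,G)$ is a substack of $\mc B'$. It is open and closed by Lemma
\ref{lem:beta}, in which the ideal is now a module on $W$ with finite multiplicities.
By Lemma \ref{lem:numerical} it lies in a single $\cB^b_{h,\cY}$. So it is separated
of finite type with finite diagonal, and it is proper over $[(W\git G)^m/S_m]$. The
last assertion follows, using \cite{KM} for the coarse space.
\end{proof}

\section{Examples}\label{sec:examples}

We work over an algebraically closed field $k$. In a family $f:\mc X\to\cY_S$ over a
Noetherian base, the lengths of the fibers of $f$ are bounded. We use this to detect
unbounded classes.

\subsection{The Hilbert function is not enough}

Unlike the multigraded Hilbert scheme, the multigraded Branch needs the additional
invariant $\beta$. The following is a graded version of \cite[Example 1.1]{AK}.

\begin{example}
Let $B=k[x,y]$ with the standard grading, and let $f$ be a squarefree form of degree
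$n$. The reduced algebra $(B\times_{B/(f)}B)\times B/(f)$ has Hilbert function $2H_B$
for every $n$. Its one-dimensional part has degree $n$. By Lemma \ref{lem:beta}, these
algebras lie in infinitely many different connected components.
\end{example}

\subsection{Projectivity is needed}

\begin{example}
We use a familiar nonprojective scheme. Let $Y$ be obtained from $\bP^3$ by
identifying a line with a disjoint smooth conic. This is a proper scheme \cite{Fer}.
Let $X_m$ be the cover $z\mapsto z^m$ of the glued curve. Lift $X_m$ to the conic and
$X_{2m}$ to the line. Both become maps $\bP^1\to\bP^3$ of degree $2m$, and such maps
form an irreducible family. Hence $X_1,X_2,X_4,\dots$ lie in one connected component
of $\cB_Y$, which is therefore not quasicompact.
\end{example}

\subsection{A global quotient is needed}

\begin{proposition}
There is a stack $\cY$ of finite type, with affine diagonal and projective good moduli
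space, for which a connected component of $\cB_\cY$ is not quasicompact. Zariski
locally on its moduli space, $\cY$ is the quotient of an affine scheme by $\bG_m$.
\end{proposition}

\begin{proof}
Let $\cV=\bP^1\times[\bA^2/\bG_m]$, with weights $(1,1)$. Its branchvarieties are the
reduced graded algebras finite over $\cO_{\bP^1}[v_0,v_1]$. For $\epsilon\in\bA^1$,
$i\in\{0,1\}$ and $m\ge1$, consider the curve and the morphism
$$\Gamma_\epsilon=\{xz=\epsilon\}\subset\bP^1_x\times\bP^1_z,\qquad
v=ix+z^m:\Gamma_\epsilon\to\bP^1.$$
The algebra $\bigoplus_{d\ge0}x_*v^*\cO(d)$ is a branchvariety of $\cV$. Since
$R^1x_*v^*\cO(d)=0$, these algebras form a flat family as $\epsilon$ varies. Let
$\mc X_{i,m}$ be its fiber at $\epsilon=0$.

For $\epsilon\ne0$ the map $x$ is an isomorphism, and $v$ is a map $\bP^1\to\bP^1$ of
degree $m+i$. The maps of a given degree form an irreducible family, to which the same
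construction applies. So $\mc X_{1,m}$ and $\mc X_{0,m+1}$ are in the same connected
component of $\cB_\cV$.

On $\Gamma_0$, the sheaves $v^*\cO(1)$ for $i=0$ and $i=1$ differ by $x^*\cO(1)$.
Twisting the degree $d$ part of a graded algebra by $\cO(d)$ does not change its
quotient stack by $\bG_m$. We thus get isomorphisms of stacks
$\theta_m:\mc X_{0,m}\to\mc X_{1,m}$ over $\bP^1$. Choose the identification of
invertible sheaves for $m=1$, and pull it back by $z\mapsto z^m$. Then the $\theta_m$
commute with the finite maps $\mc X_{i,m}\to\mc X_{i,1}$.

Now $\mc X_{i,1}$ is a closed substack of $\cV$, with equation $x(v_1-ixv_0)=0$ on the
chart $x\ne\infty$. Form $\cY$ from $\cV\times\bP^1$ by gluing
$\mc X_{0,1}\times\{0\}$ to $\mc X_{1,1}\times\{\infty\}$ along $\theta_1$. This
pushout exists by \cite{AHHR}, and $\cV\times\bP^1\to\cY$ is finite. Over an open
subset of $\bP^1_x$ on which $\cO(1)$ is trivial, $\theta_1$ comes from an
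isomorphism of graded algebras. There $\cY$ is the $\bG_m$-quotient given by a fiber
product of graded algebras. Taking degree zero parts shows that its good moduli space
is the product of $\bP^1_x$ and a nodal cubic.

Write $\sim$ for lying in the same connected component of $\cB_\cY$. Then
$$\mc X_{0,m}\times\{0\}\ \cong\ \mc X_{1,m}\times\{\infty\}\ \sim\
\mc X_{0,m+1}\times\{\infty\}\ \sim\ \mc X_{0,m+1}\times\{0\}.$$
The map $\mc X_{0,m}\to\cY$ has fibers of length at least $m$. So this component is
not quasicompact.
\end{proof}

\subsection{Reductivity is needed}

\begin{example}
Let $k$ have characteristic $p>0$, and let $\cY=[\bP^1/\bG_a]$ for the trivial action.
The map $x\mapsto x^p$ from $\bP^1$ to $\bP^1$, with trivial action, is a
branchvariety. For any additive polynomial $\psi$, the formula
$u\cdot x=x+\epsilon\psi(u)$ deforms it over $k[\epsilon]/(\epsilon^2)$.
Automorphisms that are the identity modulo $\epsilon$ commute with one another, so
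these deformations are pairwise nonisomorphic. The tangent space is
infinite-dimensional. Hence $\cB_\cY$ is not an Artin stack locally of finite type.
\end{example}

\section{Other versions}

Two cases are not settled here. One is that of a proper stack with finite diagonal
and projective coarse space that is not known to be a global quotient. The other is
the complex-analytic Branch proposed in \cite[\S10.2]{AK}.

\end{document}
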